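\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bG}{\beta_{\mathrm{GHZ}}}
\newcommand{\bC}{\beta_{\mathrm{cl}}}
\newcommand{\Hc}{H_{\mathrm{cl}}}
\DeclareMathOperator{\Inf}{Inf}
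\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Random XOR Games with Many Players: Entangled Value, Near-Perfect Play, and Optimality of the GHZ State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random XOR games with $k$ players, $n$ questions per player, and $m$ clauses. Ambainis and Iraids left open the typical entangled value of such games, already for binary questions. Bene Watts, Harrow, Kanwar, and Natarajan raised the problem of estimating this value for overconstrained games.

For binary questions, we determine the entangled bias up to a factor $1+o(1)$ as $k\to\infty$, for every $m\ge k$ and with no restriction on the entanglement. The same formula holds for every fixed $n$ and every fixed local dimension $d\ge2$. It does not depend on $d$, and a single GHZ state attains it. Entangled players win almost every clause as long as $m=o(nk\log k)$, although classical players have vanishing bias once $m/(nk)\to\infty$. When $m/(nk\log k)\to\infty$, the ratio of the two biases is $(\frac12+o(1))\sqrt{\log_2k}$.

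The lower bound combines the second moment method with concentration. The upper bound rests on a structure theorem for $k$-party quantum correlations, with constants independent of $k$ and of the dimension. For $n\ge3$ and unbounded dimension, we prove only the lower bound.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the typical value of an \emph{XOR game} with many players. The game is a list of clauses $(q^j,s_j)\in[n]^k\times\{-1,1\}$, $1\le j\le m$. A referee picks a clause uniformly and sends the question $q^j_t$ to player $t$. Each player returns a sign, and they win if the product of the signs is $s_j$. The \emph{bias} is the winning probability minus the losing probability. With entanglement of local dimension $d$, the optimal bias is
\begin{equation}\label{eq:bias}
\beta_d:=\max_{\psi,\,A}\ \frac1m\sum_{1\le j\le m}s_j\ip{\psi}{A_{q^j}\psi},\qquad A_q:=A^1_{q_1}\otimes\cdots\otimes A^k_{q_k},
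\end{equation}
where $\psi\in(\C^d)^{\otimes k}$ is a unit vector and the $A^t_x$ are Hermitian contractions on $\C^d$. The \emph{classical bias} is $\bC:=\beta_1$ and the \emph{entangled bias} is $\beta^*:=\sup_d\beta_d$.

We consider two models, both with i.i.d.\ uniform signs $s_j$. In the \emph{sampled model} \cite{WHKN19}, the queries $q^j$ are i.i.d.\ uniform and independent of the signs. In the \emph{complete model}, $m=n^k$ and each query appears once, so the game is a uniformly random sign tensor.

Entanglement can help by a factor exponential in $k$ \cite{WW01}, but this happens in specially designed games, and much less is known about typical ones. Ambainis and Iraids \cite{AI13} found the order of $\beta^*$ for random \emph{symmetric} games with binary questions. They list non-symmetric games and larger question sets as open. Bene Watts et al.\ \cite[Section~3]{WHKN19} point out that an overconstrained random game has classical bias near $0$, while for its entangled bias they can only show $\beta^*<1$. They also ask for which imperfect games the simple GHZ strategies described below are optimal. These questions lead to the following one:
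\begin{center}
\emph{What is the entangled bias of a typical XOR game, and which strategies attain it?}
\end{center}
We answer it asymptotically as $k\to\infty$. For $n=2$ we determine $\beta^*$. For every fixed $n$ and $d\ge2$ we determine $\beta_d$. In both cases GHZ strategies are optimal up to a factor $1+o(1)$.

\subsection{Connections to the Random Energy Model}\label{sec:rem}
Let $\T=\mathbb{R}/2\pi\mathbb{Z}$. For $\theta=(\theta^t_x)\in\T^{k\times n}$, put $\chi_\theta(q):=\exp(\ii\sum_t\theta^t_{q_t})$. If the players share $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ and measure $A^t_x=\cos(\theta^t_x)\sigma_X+\sin(\theta^t_x)\sigma_Y$, their correlation is $\re\chi_\theta$. We call these \emph{GHZ strategies}; they are the MERP strategies of \cite{WHKN19}. Thus
\begin{equation}\label{eq:ghz}
\beta_2\ \ge\ \bG:=\max_\theta\ \frac1m\sum_{1\le j\le m}s_j\re\chi_\theta(q^j).
\end{equation}
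The right side is the ground-state value of a $k$-partite spin glass with spins on the circle. Up to a global phase, $\chi_\theta$ has $(n-1)k$ free angles, and it decorrelates when each angle moves by a large multiple of $k^{-1/2}$. One therefore expects \eqref{eq:ghz} to behave like a maximum of $k^{(n-1)k/2}$ independent variables, as in Derrida's random energy model \cite{Der81}. Classical players have only $2^{(n-1)k+1}$ distinct correlations. The logarithms of these two counts differ by a factor of order $\log k$, and this is the source of the quantum advantage.

The count says nothing about other entangled strategies. These have about $d^2$ times as many measurement parameters, together with a state of dimension $d^k$. Most of our work goes into showing that the extra freedom does not help.

\subsection{Random XOR Games: Prior Work}
For two players, Ambainis et al.\ \cite{ABB12} showed that $\beta^*/\bC$ is typically between two constants larger than one. For three players the ratio can be unbounded \cite{PWP08,BV13}. These examples are not drawn from the uniform distribution on sign tensors, whose analysis is posed as a problem by Palazuelos \cite{Pal18}.

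For many players, the closest results are \cite{AI13} and the work of Pitowsky \cite{Pit02,Pit04}. Pitowsky used the Salem--Zygmund--Kahane inequality to bound random Bell operators from above, for two questions or for qubits measured along coplanar directions. His bound has the order $\sqrt{k\log k}$ that appears below, without the sharp constant or a matching lower bound. In the sampled model, \cite{WHKN19} prove that $\beta^*<1$ with high probability (w.h.p.) when $k$ is fixed and $m\ge C_kn$.

\section{Overview of Our Results}
All results hold in both models, under the following assumption.
\begin{assumption}\label{asm}
We have $k\to\infty$, $n\ge2$, and $m\ge k$.
\end{assumption}
Let $\Lambda(\lambda):=\log\E e^{\lambda\cos U}$ with $U$ uniform on $\T$, and let $\Lambda^*(x):=\sup_\lambda(\lambda x-\Lambda(\lambda))$. Then $\Lambda^*$ is an increasing bijection from $[0,1)$ to $[0,\infty)$, and $\Lambda^*(x)=x^2+O(x^4)$ near $0$. Define $H$ and $b\in(0,1)$ by
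\begin{equation}\label{eq:b}
H:=\frac{(n-1)k\log k}{2},\qquad \Lambda^*(b)=\frac Hm.
\end{equation}

\paragraph{Entangled Value} Our main result identifies $b$ as the optimal bias.
\begin{theorem}[Informal, see Corollary~\ref{cor:main}]
For fixed $n,d\ge2$, w.h.p.\ $\beta_d=(1+o(1))b$. For $n=2$, w.h.p.\ $\beta^*=(1+o(1))b$.
\end{theorem}
In particular, almost every $k$-player XOR game with uniform binary questions satisfies
\[
\beta^*=(1+o(1))\sqrt{\frac{k\log k}{2^{k+1}}}\qquad\text{and}\qquad\frac{\beta^*}{\bC}=\Bigl(\frac12+o(1)\Bigr)\sqrt{\log_2k}.
\]

\paragraph{Near-Perfect Play} Our lower bound is uniform in $n$, so it also applies when $k$ is a large constant and $n\to\infty$.
\begin{theorem}[Informal, see Theorem~\ref{thm:lower}]
If $m/(nk)\to\infty$ and $m=o(nk\log k)$, then w.h.p.\ $\beta^*=1-o(1)$ and $\bC=o(1)$.
\end{theorem}
\begin{remark}
In this window, w.h.p.\ no GHZ strategy is perfect. Indeed, the vectors $(\chi_\theta(q^j))_{j\le m}$ form a torus of dimension at most $nk$, which contains at most $2^{nk}$ sign vectors. For these strategies, near-perfect play therefore survives a factor of order $\log k$ beyond perfect play.
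\end{remark}

\paragraph{Structure of Quantum Correlations} The upper bound uses a deterministic result.
\begin{theorem}[Informal, see Theorem~\ref{thm:structure}]
Up to a small error in mean square, every $k$-party quantum correlation is a mixture of functions $\chi_\theta F$, where $F$ has bounded total influence and lies in a family of metric entropy $O(k)$. The constants do not depend on $k$ or on the dimension.
\end{theorem}

\paragraph{Notation} Logarithms are natural unless a base is shown. Inner products are conjugate-linear in the first argument. An operator on one tensor factor is identified with its extension to the whole space. For operators, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Frobenius and trace norms. For $F:[n]^k\to\C$, the mean $\E_qF$ and the norm $\|F\|_2$ refer to the uniform measure. The total influence is $\Inf(F):=\sum_t\E\operatorname{Var}_{q_t}F$. It equals $\sum_rr\|F^{=r}\|_2^2$, where $F^{=r}$ is the part of degree $r$ in the Efron--Stein decomposition \cite[Chapter~8]{OD14}.

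\section{GHZ Strategies and Classical Strategies}
Let $\Hc:=(n-1)k\log2$ and $b_{\mathrm{cl}}:=\sqrt{2\Hc/m}$.
\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that for every $\epsilon\in(0,1)$ there is a $k_0$ with the following property. For all $k\ge k_0$, $n\ge2$ and $m\ge k$, each statement below holds with probability at least $1-4\exp(-c\epsilon^2\min\{m,nk\})$.
\begin{itemize}
\item[(a)] $\bG\ge(1-\epsilon)b$.
\item[(b)] $|\bC-b_{\mathrm{cl}}|\le\epsilon b_{\mathrm{cl}}$, provided $m\ge k_0nk$.
\end{itemize}
\end{theorem}
Part (b) is the usual random energy model value, which we include for comparison.

\subsection{Proof Overview for Theorem~\ref{thm:lower}}
We select about $e^H$ strategies whose phases at a random query are nearly independent in pairs. The second moment method shows that one of them has bias about $b$ with probability at least $\exp(-o(b^2m))$. A deviation of the maximum by $\epsilon b$ from its mean has probability $\exp(-\Omega(b^2m))$, so the mean must be about $b$ or larger. This way of finishing a second moment argument is due to Frieze \cite{Fri90}; see \cite{HK25} for its use on tensors of large order.

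\section{Optimality of GHZ Strategies}
\begin{theorem}\label{thm:upper}
Fix $n,d\ge2$ and $\epsilon>0$. Under Assumption~\ref{asm}, $\PP[\beta_d\le(1+\epsilon)b]\to1$.
\end{theorem}
For $n=2$, Werner and Wolf \cite{WW01} showed that $\beta^*=\bG$ for every game. To recall why, take the observables to be Hermitian unitaries, which is possible by convexity. Then $\sum_js_jA_{q^j}$ is a unitary times a polynomial in the commuting unitaries $A^t_1A^t_2$. Its norm is therefore at most the maximum modulus of that polynomial on the torus. Together with Theorems~\ref{thm:lower} and~\ref{thm:upper}, this gives our main result.
\begin{corollary}\label{cor:main}
Fix $n,d\ge2$. Under Assumption~\ref{asm}, $\beta_d/b\to1$ and $\bG/b\to1$ in probability. If moreover $m/(k\log k)\to\infty$, then w.h.p.
\[
\beta_d=(1+o(1))\sqrt{\frac{(n-1)k\log k}{2m}}\qquad\text{and}\qquad\frac{\beta_d}{\bC}=\Bigl(\frac12+o(1)\Bigr)\sqrt{\log_2k}.
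\]
For $n=2$, all of this holds with $\beta^*$ in place of $\beta_d$.
\end{corollary}

We now state the structure theorem. In it, the local spaces have arbitrary finite dimensions, and the local operators are unitary but need not be Hermitian.
\begin{definition}\label{def:slow}
The class $\cF_C$ of \emph{slow functions} consists of the maps $q\mapsto\ip{\varphi}{V_q\psi}$, where $\varphi,\psi$ are unit vectors and $V^t_x$ are local unitaries such that, for some $B\subset[k]$ with $|B|\le C$,
\[
\sum_{t\notin B}w_t^2\le C,\qquad w_t^2:=\sum_{x\in[n]}\Bigl(\|(V^t_x-1)\varphi\|^2+\|(V^t_x-1)\psi\|^2\Bigr).
\]
\end{definition}
\begin{theorem}\label{thm:structure}
For $n\ge2$ and $\delta\in(0,1)$ there is a $C=C(n,\delta)$ such that the following holds for every $k$. Let $A^t_x$ be local unitaries with $A^t_1=1$, and let $\varphi,\psi$ be unit vectors. Then there are finitely many weights $p_c\ge0$ with $\sum_cp_c\le1+\delta$, and unit vectors $\varphi_c,\psi_c$, such that
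\[
\Bigl\|\ip{\varphi}{A_q\psi}-\sum_cp_c\ip{\varphi_c}{A_q\psi_c}\Bigr\|_2\le\delta,
\]
and $\ip{\varphi_c}{A_q\psi_c}=\chi_{\theta_c}(q)F_c(q)$ for some $\theta_c\in\T^{k\times n}$ and $F_c\in\cF_C$.
\end{theorem}
\begin{proposition}\label{prop:slow}
Every $F\in\cF_C$ satisfies $|F|\le1$ and $\Inf(F)\le2C$. For fixed $n,C,\delta$, the class $\cF_C$ contains a $\delta$-net for $\|\cdot\|_2$ of cardinality $e^{O(k)}$.
\end{proposition}

\subsection{Proof Overview for Theorem~\ref{thm:upper}}
\paragraph{Finding Approximate Eigenvectors} Suppose that $A_qv$ correlates with a fixed vector for many queries $q$. We show that $v$ then overlaps a vector which is an approximate eigenvector for all but a bounded number of players, with bounded \emph{total} error. Such vectors are extracted one at a time, in the manner of weak regularity lemmas \cite{FK99}, and grouped by their eigenvalues. The groups are the terms in Theorem~\ref{thm:structure}.

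\paragraph{Main Terms and Remainders} By Proposition~\ref{prop:slow}, the main terms are close to a set of $e^{H+O(k)}$ functions, and a union bound over this set gives $b$. The remainders require a union bound over $e^{O(d^2H)}$ choices of measurements. Their variance, however, can be made as small as we like, so they contribute $o(b)$. This is the only step that uses the bound on $d$.

\section{Open Questions and Future Work}
\paragraph{Unbounded Dimension} For $n\ge3$ we do not know whether $\beta^*=(1+o(1))b$. By Theorem~\ref{thm:structure}, it would suffice to bound the remainders uniformly in $d$.

\paragraph{Fixed Number of Players} In the complete model, Theorem~\ref{thm:lower} shows that the typical ratio $\beta^*/\bC$ exceeds any given constant once $k$ is large, uniformly in $n$. We do not settle whether it is bounded as $n\to\infty$ for a fixed $k\ge3$, which for $k=3$ is the question in \cite{Pal18}.

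\paragraph{Algorithms} Our lower bound is not constructive. Can near-perfect angles be found in polynomial time when $m/(nk)\to\infty$ and $m=o(nk\log k)$?

\section{Proofs}
\subsection{Auxiliary Estimates}
We have $\Lambda(\lambda)=\lambda^2/4+O(\lambda^4)$ and $0<\Lambda''\le1$, and $\Lambda'$ maps $[0,\infty)$ onto $[0,1)$. Hence, if $\Lambda'(\lambda)=x\in[0,1-\epsilon]$, then
\begin{equation}\label{eq:legendre}
\Lambda^*(x)=\lambda x-\Lambda(\lambda)\le C_\epsilon x^2\qquad\text{and}\qquad x\le\lambda\le C_\epsilon x.
\end{equation}
In particular $b^2m\ge c\min\{m,H\}$ for an absolute $c>0$, so $b^2m\to\infty$.

Throughout, $L:=(\log k)^{1/2}$ and $J:=\lfloor(\log k)^{1/8}\rfloor$. For $\theta\in\T^{k\times n}$, let
\[
z_t:=\frac1n\sum_{x\in[n]}e^{\ii\theta^t_x}\qquad\text{and}\qquad D(\theta):=\sum_{t\le k}\bigl(1-|z_t|^2\bigr).
\]
Then $|\E_q\chi_\theta|=\prod_t|z_t|\le e^{-D(\theta)/2}$.

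\begin{lemma}\label{lem:ball}
Uniformly in $n\ge2$, the probability that $D(\theta)\le4L$ is at most $e^{-H+o(H)}$ for uniform $\theta\in\T^{k\times n}$, and at most $e^{-\Hc+o(\Hc)}$ for uniform $\theta\in\{0,\pi\}^{k\times n}$.
\end{lemma}
\begin{proof}
We have $n(1-|z_t|^2)\ge\min_y\sum_x(1-\cos(\theta^t_x-\theta^t_y))$. Also $\E e^{-k(1-\cos U)}\le k^{-1/2}$, since $1-\cos u\ge2u^2/\pi^2$ on $[-\pi,\pi]$. Summing over $y$ gives
\[
\E e^{-nk(1-|z_t|^2)}\le nk^{-(n-1)/2}\le(4/k)^{(n-1)/2}.
\]
By Markov's inequality, the first probability is at most $e^{4nkL}(4/k)^{(n-1)k/2}$.

In the second case $n(1-z_t^2)\ge\min_\pm\sum_x(1\pm\cos\theta^t_x)$, so $\E e^{-n\sqrt k(1-z_t^2)}\le2^{1-n}(1+e^{-2\sqrt k})^n$. The probability is thus at most $\exp(-\Hc+4n\sqrt kL+nke^{-2\sqrt k})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
It suffices to argue along an arbitrary sequence of parameters with $k\to\infty$, where for (b) also $m/(nk)\to\infty$. Put $S_\theta:=\sum_js_j\re\chi_\theta(q^j)$.

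\paragraph{A Separated Family} There is a set $\mathcal P\subset\T^{k\times n}$ of size $M:=\lceil e^{(1-\epsilon)H}\rceil$ such that $D(a\theta+a'\theta')>L$ for all distinct $\theta,\theta'\in\mathcal P$ and all integers $|a|,|a'|\le J$, not both zero. To see this, choose the points one at a time. If the new point $\theta'$ is uniform and $a'\ne0$, then $a\theta+a'\theta'$ is uniform. By Lemma~\ref{lem:ball}, the new point violates some condition with probability at most $M(2J+1)^2e^{-H+o(H)}<1$.

For distinct $\theta,\theta'\in\mathcal P$, expand cosines into exponentials. The mixed moments of $(\re\chi_\theta,\re\chi_{\theta'})$ of total degree at most $J$ are then within $e^{-L/2}$ of those of two independent copies of $\cos U$. Let $x:=(1-\epsilon)b$ and $\Lambda'(\lambda)=x$. By \eqref{eq:legendre}, $\lambda$ is bounded and of order $b$. With $K_\theta(\lambda):=m^{-1}\log\E e^{\lambda S_\theta}$, we claim that, uniformly on $\mathcal P$,
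\begin{equation}\label{eq:cumulants}
\begin{gathered}
K_\theta(\lambda)=\Lambda(\lambda)+o(\lambda^2),\qquad K_\theta'(\lambda)=x+o(\lambda),\\
m^{-1}\log\E e^{\lambda(S_\theta+S_{\theta'})}\le2\Lambda(\lambda)+o(\lambda^2).
\end{gathered}
\end{equation}
In the sampled model, $K_\theta(\lambda)=\log\E_q\cosh(\lambda\re\chi_\theta)$, and similarly for the pair. Expanding $\cosh$ and $\sinh$ in power series gives \eqref{eq:cumulants}, because $J,L\to\infty$. In the complete model, $K_\theta(\lambda)=\E_q\log\cosh(\lambda\re\chi_\theta)$. Here $H/m\to0$, so $\lambda\to0$, and \eqref{eq:cumulants} follows from the second moments alone.

\paragraph{Second Moment Estimate} Under the law tilted by $e^{\lambda S_\theta}$, the clauses remain independent. The sum $S_\theta$ then has mean $(x+o(b))m$ and variance at most $m=o(b^2m^2)$. So, if $\kappa\to0$ slowly enough, $|S_\theta-xm|\le\kappa bm$ has tilted probability at least $1/2$. Put $\tau:=(x-\kappa b)m$. Undoing the tilt in the first line below, and using Markov's inequality in the second, we obtain
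\begin{align*}
\PP[S_\theta\ge\tau]&\ge p_1:=\exp\bigl(-m\Lambda^*(x)-o(b^2m)\bigr),\\
\PP[S_\theta\ge\tau,\ S_{\theta'}\ge\tau]&\le p_2:=\exp\bigl(-2m\Lambda^*(x)+o(b^2m)\bigr).
\end{align*}
By convexity, $m\Lambda^*(x)\le(1-\epsilon)H\le\log M$. Let $Y:=\max_{\theta\in\mathcal P}S_\theta$. The Paley--Zygmund inequality, applied to the number of $\theta\in\mathcal P$ with $S_\theta\ge\tau$, gives
\begin{equation}\label{eq:weak}
\PP[Y\ge\tau]\ge\Bigl(\frac1{Mp_1}+\frac{p_2}{p_1^2}\Bigr)^{-1}\ge\exp\bigl(-o(b^2m)\bigr).
\end{equation}

\paragraph{Concentration} Changing one clause changes $Y$ by at most $2$. McDiarmid's inequality \cite{McD89} therefore gives $\PP[|Y-\E Y|\ge y]\le2e^{-y^2/(2m)}$. Comparing with \eqref{eq:weak}, we get $\E Y\ge\tau-o(bm)$. Taking $y=\epsilon bm/2$ now shows that $\bG\ge(1-2\epsilon)b$ with probability at least $1-2e^{-\epsilon^2b^2m/8}$. Replacing $\epsilon$ by $\epsilon/2$ proves (a).

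\paragraph{Classical Strategies} There are at most $2e^{\Hc}$ deterministic correlations, so Hoeffding's inequality gives $\PP[\bC>(1+\epsilon)b_{\mathrm{cl}}]\le2e^{-2\epsilon\Hc}$. For the lower bound, the second part of Lemma~\ref{lem:ball} provides $\lceil e^{(1-\epsilon)\Hc}\rceil$ points of $\{0,\pi\}^{k\times n}$ with $D(\theta-\theta')>L$ for distinct points. Each $\chi_\theta$ is a classical correlation with values $\pm1$, and $|\E_q\chi_\theta\chi_{\theta'}|\le e^{-L/2}$. Since $b_{\mathrm{cl}}\to0$, the estimates \eqref{eq:cumulants} hold with $\lambda^2/2$ in place of $\Lambda(\lambda)$ and with $\lambda=x=(1-\epsilon)b_{\mathrm{cl}}$. The last two paragraphs now apply with $b_{\mathrm{cl}}$, $\Hc$ and $x^2/2$ in place of $b$, $H$ and $\Lambda^*(x)$. This proves (b).\qed

\subsection{Proof of Theorem~\ref{thm:structure}}
In this section, constants depend only on $n$ and $\delta$. For $B\subset[k]$ and $\theta\in\T^{k\times n}$, define the seminorm
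\[
\cE_{B,\theta}(\xi):=\Bigl(\sum_{t\notin B}\sum_{x\in[n]}\bigl\|(A^t_x-e^{\ii\theta^t_x})\xi\bigr\|^2\Bigr)^{1/2}.
\]
A unit vector $\xi$ is \emph{$C$-coherent} if $\cE_{B,\theta}(\xi)\le C$ for some $\theta$ and some $B$ with $|B|\le C$. Unitaries are normal, so this notion does not change when all $A^t_x$ are replaced by their adjoints. A vector $v$ is \emph{diffuse} if $\|\ip{u}{A_qv}\|_2\le\delta$ and $\|\ip{v}{A_qu}\|_2\le\delta$ for every unit vector $u$.

\paragraph{Splitting an Almost Invariant Subspace} The first lemma is where we use that different players commute.
\begin{lemma}\label{lem:split}
Let $X_\alpha$ be finitely many Hermitian operators, where $X_\alpha$ acts on the space of player $t(\alpha)$. Let $\Pi$ be an orthogonal projection of rank $r\ge1$ with $\|(1-\Pi)X_\alpha\Pi\|_F\le\ell_\alpha$ for all $\alpha$. Then the range of $\Pi$ has an orthonormal basis with the following property. For each basis vector $\xi$, there are a set $B$ of at most $r-1$ players and reals $c_\alpha$ such that
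\[
\|(X_\alpha-c_\alpha)\xi\|\le2(2r+1)^{r-1}\ell_\alpha\qquad\text{whenever }t(\alpha)\notin B.
\]
\end{lemma}
\begin{proof}
We use induction on $r$. Let $x_\alpha$ be the compression of $X_\alpha$ to the range of $\Pi$. Suppose first that every $x_\alpha$ has spectrum of diameter at most $\ell_\alpha$, which is automatic for $r=1$. Then any basis works, with $B=\varnothing$ and $c_\alpha$ an eigenvalue of $x_\alpha$.

Otherwise some $x_\alpha$ has a gap of length $g>\ell_\alpha/r$ between consecutive eigenvalues. Let $\Pi=\Pi_1+\Pi_2$ be the spectral splitting at this gap. If $t(\gamma)\ne t(\alpha)$, then $X_\alpha$ and $X_\gamma$ commute, so
\[
[x_\alpha,x_\gamma]=\Pi X_\gamma(1-\Pi)X_\alpha\Pi-\Pi X_\alpha(1-\Pi)X_\gamma\Pi.
\]
This has Frobenius norm at most $2\ell_\alpha\ell_\gamma$. Comparing entries in an eigenbasis of $x_\alpha$ gives $\|\Pi_2X_\gamma\Pi_1\|_F\le2\ell_\alpha\ell_\gamma/g\le2r\ell_\gamma$. Hence $\|(1-\Pi_i)X_\gamma\Pi_i\|_F\le(2r+1)\ell_\gamma$ for $i=1,2$. Discard the operators of player $t(\alpha)$, and apply the induction hypothesis to $\Pi_1$ and $\Pi_2$.
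\end{proof}

\paragraph{An Inverse Theorem} We next show that coherent vectors are the only obstruction to being diffuse.
\begin{lemma}\label{lem:inverse}
There are constants $C_1,c_1>0$ such that, if $\|v\|\le1$ and $v$ is not diffuse, then $|\ip{\xi}{v}|\ge c_1$ for some $C_1$-coherent vector $\xi$.
\end{lemma}
\begin{proof}
Passing to adjoints if necessary, assume $\|\ip{u}{A_qv}\|_2>\delta$ for a unit vector $u$. On the space of operators with the Frobenius inner product, define
\[
\Phi_t(X):=\frac1n\sum_xA^t_xX(A^t_x)^*,\qquad\Phi:=\prod_t\Phi_t,\qquad\Psi_t:=\Phi_t^*\Phi_t.
\]
The $\Psi_t$ are commuting positive contractions. Let $\rho:=vv^*$ and $\sigma:=\Phi^*\Phi(\rho)=(\prod_t\Psi_t)(\rho)$. Then $\sigma$ is positive semidefinite with trace at most $1$. Since $\ip{u}{\Phi(\rho)u}>\delta^2$, we have $\ip{v}{\sigma v}=\|\Phi(\rho)\|_F^2>\delta^4$.

For $y_t\in[0,1]$ and $y=\sum_t(1-y_t)$, we have $y\prod_ty_t^2\le ye^{-2y}\le1$. Joint diagonalization of the $\Psi_t$ therefore gives $\sum_t\ip{\sigma}{(1-\Psi_t)\sigma}\le\|\rho\|_F^2\le1$. On the other hand, as $A^t_1=1$,
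\[
\ip{\sigma}{(1-\Psi_t)\sigma}=\frac1{2n^2}\sum_{x,x'}\bigl\|A^t_x\sigma(A^t_x)^*-A^t_{x'}\sigma(A^t_{x'})^*\bigr\|_F^2\ge\frac1{n^2}\sum_x\|[A^t_x,\sigma]\|_F^2.
\]
Thus $\sum_{t,x}\|[A^t_x,\sigma]\|_F^2\le n^2$, a bound which does not depend on $k$.

At most $r_0:=4/\delta^4$ eigenvalues of $\sigma$ exceed $\delta^4/4$. So $(\delta^4/4,\delta^4/2)$ contains an open interval of length $g:=\delta^4/(4r_0+4)$ with no eigenvalue. Let $\Pi$ be the spectral projection of $\sigma$ above this interval. Its rank is at most $r_0$, and $\|\Pi v\|^2\ge\delta^4/2$. Comparing entries in an eigenbasis of $\sigma$ gives
\[
\sum_{t,x}\|[A^t_x,\Pi]\|_F^2\le n^2/g^2.
\]
Apply Lemma~\ref{lem:split} to the real and imaginary parts of each $A^t_x$, both with $\ell_\alpha=\|[A^t_x,\Pi]\|_F$. For each basis vector $\xi$, and all $t$ outside a set of size at most $r_0$, we obtain complex numbers $c^t_x$ with $\|(A^t_x-c^t_x)\xi\|\le C'\|[A^t_x,\Pi]\|_F$. Since $\|A^t_x\xi\|=1$, we may take $|c^t_x|=1$ after doubling $C'$. Hence every basis vector is $C_1$-coherent. One of them satisfies $|\ip{\xi}{v}|^2\ge\delta^4/(2r_0)$.
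\end{proof}

\begin{lemma}\label{lem:decompose}
Every unit vector can be written as $\psi=\psi'+v$, where $v$ is diffuse, $\|\psi'\|\le1$, and $\psi'=\sum_ia_i\xi_i$ is a sum of at most $2/c_1^2$ terms with $|a_i|\le1$ and $\xi_i$ $C_1$-coherent.
\end{lemma}
\begin{proof}
Given a list of $C_1$-coherent vectors, initially empty, choose the $a_i$ to minimize $\|v\|^2+\sum_i|a_i|^2$, where $v=\psi-\sum_ia_i\xi_i$. The minimum is at most $1$, so $\|v\|\le1$ and $|a_i|\le1$. At the minimum $a_i=\ip{\xi_i}{v}$. Hence $\ip{\psi'}{v}=\sum_i|a_i|^2\ge0$, which gives $\|\psi'\|\le1$. If $v$ is not diffuse, append the vector $\xi$ from Lemma~\ref{lem:inverse}. Giving it the coefficient $\ip{\xi}{v}/2$ lowers the objective by at least $c_1^2/2$. So the process stops within $2/c_1^2$ steps.
\end{proof}

\paragraph{Grouping the Coherent Vectors} Decompose both $\varphi$ and $\psi$ by Lemma~\ref{lem:decompose}. Then
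\begin{equation}\label{eq:diffuse}
\|\ip{\varphi}{A_q\psi}-\ip{\varphi'}{A_q\psi'}\|_2\le2\delta.
\end{equation}
Let $\xi_1,\dots,\xi_R$ be the coherent vectors in the two sums, so that $R\le4/c_1^2$. Let $\theta_1,\dots,\theta_R$ be their angles and $B$ the union of their exceptional sets. Write $\zeta^t_{i,x}:=\exp(\ii(\theta_i)^t_x)$, and define the pseudometric $\Delta$ by
\[
\Delta(i,l)^2:=\sum_{t\notin B}\sum_x|\zeta^t_{i,x}-\zeta^t_{l,x}|^2.
\]
We claim that, for every $q$,
\begin{equation}\label{eq:cross}
\Delta(i,l)\,|\ip{\xi_i}{A_q\xi_l}|\le C_2:=(2+2\sqrt n)C_1.
\end{equation}
Indeed,
\[
(\zeta^t_{i,x}-\zeta^t_{l,x})\ip{\xi_i}{A_q\xi_l}=\ip{\xi_i}{(A^t_x-\zeta^t_{l,x})A_q\xi_l}-\ip{\xi_i}{(A^t_x-\zeta^t_{i,x})A_q\xi_l}.
\]
By normality, the second term has modulus at most $\|(A^t_x-\zeta^t_{i,x})\xi_i\|$. The unitaries of the other players commute with $A^t_x$, so the first term has modulus at most
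\[
\|(A^t_x-\zeta^t_{l,x})A^t_{q_t}\xi_l\|\le\|(A^t_x-\zeta^t_{l,x})\xi_l\|+2\|(A^t_{q_t}-\zeta^t_{l,q_t})\xi_l\|.
\]
Taking $\ell_2$ norms over $t\notin B$ and $x$ proves \eqref{eq:cross}.

Join $i$ and $l$ if $\Delta(i,l)\le\Gamma:=C_2R^2/\delta$. For each connected component $c$, let $\tilde\varphi_c$ and $\tilde\psi_c$ be the corresponding parts of the sums $\varphi'$ and $\psi'$. By \eqref{eq:cross}, $|\ip{\xi_i}{A_q\xi_l}|\le\delta/R^2$ when $i$ and $l$ lie in different components. Hence, for every $q$,
\begin{equation}\label{eq:groups}
\Bigl|\ip{\varphi'}{A_q\psi'}-\sum_c\ip{\tilde\varphi_c}{A_q\tilde\psi_c}\Bigr|\le\delta.
\end{equation}
The same bound at $q=(1,\dots,1)$, where $A_q=1$, shows that $\sum_c\|\tilde\varphi_c\|^2$ and $\sum_c\|\tilde\psi_c\|^2$ are at most $1+\delta$. So the weights $p_c:=\|\tilde\varphi_c\|\|\tilde\psi_c\|$ sum to at most $1+\delta$.

Discard the components in which one of the two norms is below $\delta/R$. This changes the sum in \eqref{eq:groups} by at most $2\delta$. For each remaining component, let $\varphi_c,\psi_c$ be the normalized vectors, and let $\theta_c$ be the angles of one of its members. Every member $\xi_i$ satisfies $\cE_{B,\theta_c}(\xi_i)\le C_1+R\Gamma$. Therefore $\cE_{B,\theta_c}(\varphi_c)$ and $\cE_{B,\theta_c}(\psi_c)$ are at most $R^2(C_1+R\Gamma)/\delta$. With $V^t_x:=\exp(-\ii(\theta_c)^t_x)A^t_x$, we conclude that
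\[
\ip{\varphi_c}{A_q\psi_c}=\chi_{\theta_c}(q)\ip{\varphi_c}{V_q\psi_c},
\]
and the last factor belongs to $\cF_C$ for a constant $C$. Together with \eqref{eq:diffuse}, the total error is at most $5\delta$. Replacing $\delta$ by $\delta/5$ completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:slow}}
Clearly $|F|\le1$. Replacing the operators of player $t$ by the identity gives a function which does not depend on $q_t$ and is within $w_t$ of $F$. So player $t$ contributes at most $\min\{1,w_t^2\}$ to the total influence, and $\Inf(F)\le2C$.

For the net, it suffices to cover $\cF_C$ by $e^{O(k)}$ balls of radius $O(\delta)$ with arbitrary centers.

\paragraph{Reduction to Small Influences} Let $\eta>0$ be a small constant, depending on $C$ and $\delta$, to be chosen below. Add to $B$ all players with $w_t^2>\eta$, so that $|B|\le C+C/\eta$. Fixing the questions of the players in $B$ replaces $\psi$ by a unit vector with the same $w_t$ for $t\notin B$. There are polynomially many choices of $B$ and a bounded number of restrictions for each. We may therefore assume that $B=\varnothing$ and $w_t^2\le\eta$ for all $t$. Now $\Inf(F)\le C$, so the part of $F$ of degree above $r_1:=\lceil C/\delta^2\rceil$ has norm at most $\delta$. The constant term lies in the unit disc. It remains to cover each degree $1\le r\le r_1$ to accuracy $2\delta/r_1$.

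\paragraph{Low-Rank Approximation} Let $1,h_1,\dots,h_{n-1}$ be a real orthonormal basis of the functions on $[n]$. For $\alpha=(t,a)\in[k]\times[n-1]$, put $G_\alpha:=\E_x[h_a(x)V^t_x]$. For a set $S$ of such indices with distinct players, put
\[
h_S(q):=\prod_{(t,a)\in S}h_a(q_t)\qquad\text{and}\qquad Y_S:=\E_q[h_S(q)V_q\psi].
\]
The coefficient of $h_S$ in $F$ is $\ip{\varphi}{Y_S}$. Define $Y^t_S$ in the same way, with the operators of player $t$ replaced by the identity. Then $Y^t_S=0$ if $S$ involves $t$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_S\|Y_S\|^2=1,\qquad\sum_S\|Y_S-Y^t_S\|^2\le w_t^2,\qquad\sum_a\|G_{(t,a)}^*\varphi\|^2\le w_t^2.
\end{equation}
Let $f$ be the symmetric tensor of order $r$ whose entry at $(\alpha_1,\dots,\alpha_r)$ is the coefficient of $h_{\{\alpha_1,\dots,\alpha_r\}}$ in $F$, and is zero if a player repeats. Then $\|f\|_F^2\le r!$. If $S=\{\alpha_2,\dots,\alpha_r\}$ has $r-1$ distinct players and $t$ is the player of $\alpha_1$, then
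\[
f(\alpha_1,\dots,\alpha_r)=\ip{G_{\alpha_1}^*\varphi}{Y^t_S}.
\]
Define $g$ by the same formula with $Y_S$ in place of $Y^t_S$, and by zero on the other entries. By \eqref{eq:parseval}, $\|f-g\|_F^2\le r!\sum_tw_t^4\le r!\,C\eta$.

View $g$ as a matrix with rows indexed by $\alpha_1$. By \eqref{eq:parseval}, it is a product of two matrices with Frobenius norms at most $\sqrt C$ and $\sqrt{r!}$. Its trace norm is thus at most $\sqrt{r!\,C}$. Let $P$ project onto its top $R$ left singular vectors. Applying $1-P$ to the first index of $f$ leaves a tensor of norm at most $\sqrt{r!\,C}(\sqrt\eta+R^{-1/2})$. By symmetry the same holds for every index. As in the higher-order singular value decomposition \cite{DDV00}, telescoping gives
\[
\|f-P^{\otimes r}f\|_F\le r\sqrt{r!\,C}\,(\sqrt\eta+R^{-1/2}).
\]
Choose the constants $\eta$ and $R$ so that this is at most $\delta/r_1$ for all $r\le r_1$.

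Finally, $P^{\otimes r}f=Q^{\otimes r}y$ for an $(n-1)k\times R$ matrix $Q$ with $\|Q\|\le1$ and a tensor $y\in(\C^R)^{\otimes r}$ with $\|y\|_F\le\sqrt{r!}$. The pairs $(Q,y)$ form a bounded set in a normed space of dimension $O(k)$. On this set, $(Q,y)\mapsto Q^{\otimes r}y$ is Lipschitz with a constant independent of $k$. A volume bound gives a $(\delta/r_1)$-net of size $e^{O(k)}$ for these tensors. The linear map taking a coefficient tensor to its function of degree $r$ is a contraction, so the claim follows.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}
We use two known inequalities.
\begin{theorem}[Matrix Khintchine inequality {\cite[Theorem~4.1.1]{Tro15}}]\label{thm:nck}
If $M_1,\dots,M_m$ are $N\times N$ contractions and the $s_j$ are i.i.d.\ uniform signs, then $\E\|\sum_js_jM_j\|\le\sqrt{2m\log(2N)}$.
\end{theorem}
\begin{theorem}[Klein--Rio inequality {\cite[Theorem~1.1(b)]{KR05}}]\label{thm:kr}
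Let $X_1,\dots,X_m$ be independent. Let $W=\sup\sum_jf_j(X_j)$, where the supremum runs over a countable family of tuples $(f_j)$ with $|f_j|\le1$ and $\E f_j(X_j)=0$. Put $v:=2\E W+\sup\sum_j\E f_j(X_j)^2$. Then, for $y>0$,
\[
\PP[W\ge\E W+y]\le\exp\Bigl(-\frac y4\,\omega\Bigl(\frac yv\Bigr)\Bigr),\qquad\omega(u):=\log\bigl(1+2\log(1+u)\bigr).
\]
\end{theorem}
Passing to a subsequence, we may assume that $H/m$ converges in $[0,\infty]$. If the limit is infinite, then $b\to1$ and the bound $\beta_d\le1$ suffices. So assume that $H/m$ is bounded. Then $b$ is bounded away from $1$, and \eqref{eq:legendre} gives
\begin{equation}\label{eq:c0}
b^2m\ge c_0H
\end{equation}
for a constant $c_0>0$. For $T:[n]^k\to\C$, write $Z(T):=m^{-1}\sum_js_j\re T(q^j)$. Let $\epsilon<1$, and let $\delta\in(0,\epsilon)$ be a constant to be chosen below. Let $C$ be the constant from Theorem~\ref{thm:structure}.

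\paragraph{Discretizing the Measurements} Let $\mathcal N$ be a $k^{-2}$-net of the unitary group $U(d)$ in operator norm, with $|\mathcal N|\le(3k^2)^{2d^2}$. A real linear functional attains its maximum over the contractions at a unitary. Hence the convex hull of $\mathcal N$ contains $(1-k^{-2})A$ for every contraction $A$. The norm $\|\sum_js_jA_{q^j}\|$ is convex and homogeneous in the operators of each player. We may thus restrict all operators to $\mathcal N$, at the cost of a factor $(1-k^{-2})^{-k}=1+o(1)$. Replacing $A^t_x$ by $(A^t_1)^*A^t_x$ does not change the norm. Consequently,
\begin{equation}\label{eq:discrete}
\beta_d\le(1+o(1))\max_{A\in\mathcal A}\ \max_{\|\varphi\|=\|\psi\|=1}Z\bigl(\ip{\varphi}{A_q\psi}\bigr),
\end{equation}
where $\mathcal A$ is a deterministic set of families of unitaries with $A^t_1=1$, and $|\mathcal A|\le|\mathcal N|^{nk}\le e^{24d^2H}$.

\paragraph{Discretizing the Main Terms} Let $Q:=\lceil\pi\sqrt k/\delta\rceil$. Let $\Theta$ be the set of $\theta$ with $\theta^t_1=0$ for all $t$ and with all other entries multiples of $2\pi/Q$. Let $\cF'$ be the $\delta$-net of $\cF_C$ from Proposition~\ref{prop:slow}, and put
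\[
\cS:=\{\chi_\theta F:\theta\in\Theta,\ F\in\cF'\}.
\]
Both $|\Theta|$ and $|\cS|$ are at most $e^{H+O(k)}$.

Given any $\theta$, subtract $\theta^t_1$ from row $t$ and round to a point $\theta'\in\Theta$. At a uniform query, the sum of the rounding errors has variance at most $k(\pi/Q)^2\le\delta^2$. Hence $\|\chi_\theta-\zeta\chi_{\theta'}\|_2\le\delta$ for some constant $\zeta$ with $|\zeta|=1$. Since $\zeta\cF_C=\cF_C$, every $\chi_\theta F$ with $F\in\cF_C$ is within $2\delta$ of $\cS$.

\begin{lemma}\label{lem:mainterms}
W.h.p., $Z(S)\le(1+\epsilon)b$ for all $S\in\cS$.
\end{lemma}
\begin{proof}
Call $\theta\in\Theta$ \emph{exceptional} if $D(a\theta)\le L$ for some $1\le a\le J$. Moving each free coordinate of $\theta$ by at most $\pi/Q$ changes $D(a\theta)^{1/2}$ by at most $J\delta\le\sqrt L$. So the whole grid cell of an exceptional point satisfies $D(a\,\cdot)\le4L$. Adding a constant to a row does not change $D$, so Lemma~\ref{lem:ball} applies. It bounds the number of exceptional points by $J|\Theta|e^{-H+o(H)}=e^{o(H)}$. For the $e^{o(H)}$ corresponding functions $S$, Hoeffding's inequality gives $\PP[Z(S)>b]\le e^{-b^2m/2}$. This suffices by \eqref{eq:c0}.

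For the other points we need the following bound. If $D(\vartheta)\ge L$ and $|G|\le1$, then
\begin{equation}\label{eq:equi}
|\E_q\chi_\vartheta G|\le\frac2{\sqrt L}+\sqrt{\frac{2\Inf(G)}L}.
\end{equation}
Indeed, the numbers $\|\chi_\vartheta^{=r}\|_2^2$ form the law of a sum of independent Bernoulli variables with mean $D:=D(\vartheta)$. By Chebyshev's inequality, $\chi_\vartheta$ has squared norm at most $4/D$ in degrees up to $D/2$. In the higher degrees, $G$ has squared norm at most $2\Inf(G)/D$. The Cauchy--Schwarz inequality gives \eqref{eq:equi}.

Now let $S=\chi_\theta F$ with $\theta$ not exceptional. For $2\le2r\le J$,
\[
\E_q(\re S)^{2r}=4^{-r}\sum_{0\le a\le2r}\binom{2r}{a}\E_q\bigl[\chi_{(2a-2r)\theta}\,F^a\bar F^{2r-a}\bigr].
\]
We have $\Inf(F^a\bar F^{2r-a})\le2CJ^2=o(L)$. So by \eqref{eq:equi}, the terms with $a\ne r$ contribute $o(1)$ in total. The term $a=r$ is at most $4^{-r}\binom{2r}r=\E\cos^{2r}U$.

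Let $\Lambda'(\lambda)=b$, so that $\lambda$ is bounded and $b\le\lambda=O(b)$. Summing the power series, and using Jensen's inequality in the complete model, we get
\[
m^{-1}\log\E e^{\lambda mZ(S)}\le\log\E_q\cosh(\lambda\re S)\le\Lambda(\lambda)+o(\lambda^2).
\]
For large $k$, Markov's inequality now gives $\PP[Z(S)>(1+\epsilon)b]\le\exp(-H-\epsilon b^2m/2)$. By \eqref{eq:c0}, a union bound over $\cS$ completes the proof.
\end{proof}

\paragraph{Controlling the Remainders} For $A\in\mathcal A$ and $S\in\cS\cup\{0\}$, let $\mathcal R(A,S)$ be the set of functions
\[
R(q)=\tr(XA_q)-S(q)\qquad\text{with}\qquad\|X\|_1\le3\quad\text{and}\quad\|R\|_2\le2\delta.
\]
\begin{lemma}\label{lem:remainders}
If $\delta$ is small enough in terms of $\epsilon$, $d$ and $c_0$, then w.h.p.\ $Z(R)\le\epsilon b$ for all $A$, $S$ and $R\in\mathcal R(A,S)$.
\end{lemma}
\begin{proof}
Fix a pair $(A,S)$ with $\mathcal R(A,S)$ nonempty, and put $W:=\frac m4\sup_RZ(R)$. The supremum can be taken over a countable dense subset. The summands $\frac14s_j\re R(q^j)$ are centered and bounded by $1$. In both models, their variances sum to at most $\delta^2m/4$. Conditioning on the queries and applying Theorem~\ref{thm:nck} gives
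\[
4\E W\le3\,\E\Bigl\|\sum_js_jA_{q^j}\Bigr\|+\E\Bigl|\sum_js_jS(q^j)\Bigr|=O(\sqrt{mk}).
\]
By \eqref{eq:c0} and $k=o(H)$, this is $o(bm)$. So for large $k$ we have $\E W\le\epsilon bm/8$ and $v\le\delta^2m$ in Theorem~\ref{thm:kr}. Take $y=\epsilon bm/8$. The function $\omega$ is increasing and concave with $\omega(0)=0$, so $\omega(bu)\ge b\,\omega(u)$. Hence
\[
\PP\Bigl[\sup_RZ(R)>\epsilon b\Bigr]\le\exp\Bigl(-\frac{\epsilon b^2m}{32}\,\omega\Bigl(\frac\epsilon{8\delta^2}\Bigr)\Bigr)\le\exp\Bigl(-\frac{\epsilon c_0H}{32}\,\omega\Bigl(\frac\epsilon{8\delta^2}\Bigr)\Bigr).
\]
Since $\omega$ is unbounded, we can choose $\delta$ so that the right side is at most $e^{-(24d^2+3)H}$. For every fixed $\delta$ and all large $k$, there are at most $e^{(24d^2+2)H}$ pairs $(A,S)$. A union bound completes the proof.
\end{proof}

\paragraph{Conclusion} Suppose that the events of Lemmas~\ref{lem:mainterms} and~\ref{lem:remainders} hold. Take $A\in\mathcal A$ and unit vectors $\varphi,\psi$, and apply Theorem~\ref{thm:structure}. Choose $S_c\in\cS$ within $2\delta$ of $\ip{\varphi_c}{A_q\psi_c}$. Then
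\[
\ip{\varphi}{A_q\psi}=R_0(q)+\sum_cp_c\bigl(S_c(q)+R_c(q)\bigr),
\]
where $R_c\in\mathcal R(A,S_c)$. Also $R_0\in\mathcal R(A,0)$, because $X=\psi\varphi^*-\sum_cp_c\psi_c\varphi_c^*$ has trace norm at most $2+\delta$. It follows that
\[
Z\bigl(\ip{\varphi}{A_q\psi}\bigr)\le\epsilon b+(1+\delta)(1+2\epsilon)b\le(1+6\epsilon)b.
\]
As $\epsilon$ is arbitrary, \eqref{eq:discrete} proves Theorem~\ref{thm:upper}.\qed

\end{document}
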